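\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\def\D{\Delta}
\def\p{\partial}
\def\s{\sigma}
\def\t{\tau}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Soc}{Soc}

\begin{document}

\title{On the structure of normal pseudomanifolds and homology manifolds with arbitrary $g_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-8mm}
\hrule

\begin{abstract}
The invariant $g_2$ measures how far a normal pseudomanifold is from being a stacked sphere. Complexes with small $g_2$ have so far been described one value of $g_2$ at a time. In this article, we prove a structure theorem for all values of $g_2$ and all dimensions $d\geq 3$. Every prime normal $d$-pseudomanifold is obtained from one with at most $d+425g_2$ vertices by repeatedly subdividing edges whose links are boundaries of simplices. If $g_2<\binom{d-1}{2}$, then $d+3g_2$ vertices suffice, and this is optimal up to an additive constant of $3$. We also show that a connected triangulated $d$-manifold with $g_2<(d+2)(d+4)/8$ is a sphere. The non-spheres attaining this bound occur exactly in dimensions $4$, $8$ and $16$, and they arise by facet subdivisions from triangulations with $3d/2+3$ vertices.
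\end{abstract}

\noindent{\small {\em MSC 2020:} Primary 05E45; Secondary 52C25, 57Q15, 13F55.}

\section{Introduction}

For a $d$-dimensional simplicial complex $\D$ with $f_0$ vertices and $f_1$ edges, put
$$g_2(\D):=f_1-(d+1)f_0+\binom{d+2}{2}.$$
The Lower Bound Theorem, developed in \cite{Walkup,Barnette,Kalai,Fogelsanger} (see also \cite{BagchiDatta}), states that a normal pseudomanifold of dimension $d\geq 3$ has $g_2\geq 0$, with equality only for stacked spheres. It is then natural to ask what a complex with a given positive value of $g_2$ looks like. One usually considers {\em prime} complexes, that is, complexes with no missing $d$-simplex. For homology manifolds nothing is lost by doing so.

\begin{Proposition}[see \cite{NS20}]\label{decomposition}
Let $d\geq 3$. A connected homology $d$-manifold that is not prime is a connected sum of two homology $d$-manifolds, or it arises from a connected homology $d$-manifold by a handle addition. The invariant $g_2$ is additive under connected sums, and a handle addition increases it by $\binom{d+2}{2}$.
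\end{Proposition}

The first positive value was treated by Nevo and Novinsky. Below, $\s^i$ is an $i$-simplex and $C_n$ is an $n$-cycle.

\begin{Proposition}[\cite{NevoNovinsky}]\label{NN}
For $d\geq 3$, a prime homology $d$-sphere with $g_2=1$ is $\p\s^i\star\p\s^{d+1-i}$ with $2\leq i\leq d-1$, or $C_n\star\p\s^{d-1}$.
\end{Proposition}

Zheng \cite{Zheng} settled the case $g_2=2$. Basak and Sarkar \cite{BS} showed that homology $d$-manifolds with $g_2=3$ are spheres, and they described them by joins and retriangulations. More is known in low dimensions, for $3$-manifolds \cite{Walkup}, for normal $3$-pseudomanifolds with $g_2\leq 4$ \cite{BasakSwartz,BG}, and for homology $4$-manifolds with $g_2\leq 5$ \cite{BS4}. For arbitrary $g_2$, Swartz \cite{Swartz08} proved that only finitely many PL manifolds occur in each fixed dimension, but his theorem does not describe the triangulations.

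These results raise two questions. Is there a single description that covers every value of $g_2$? How large must $g_2$ be before a manifold other than the sphere appears?

The spheres $C_n\star\p\s^{d-1}$ show that a prime complex with bounded $g_2$ may have any number of vertices. They grow by one simple operation. Call an edge of a normal $d$-pseudomanifold {\em thin} if its link is the boundary of a $(d-1)$-simplex. The stellar subdivision of a thin edge changes neither $g_2$ nor the PL type. Our main theorem says that this operation is the only source of unbounded growth, whatever the values of $d$ and $g_2$.

\begin{Theorem}\label{Main}
Let $d\geq 3$, and let $\D$ be a prime normal $d$-pseudomanifold with $g_2(\D)=g\geq 1$. Then $\D$ is obtained by successive subdivisions of thin edges from a prime normal $d$-pseudomanifold $\Gamma$ with $g_2(\Gamma)=g$ such that
\begin{enumerate}[$(i)$]
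\item $f_0(\Gamma)\leq d+425g$, and
\item $f_0(\Gamma)\leq d+3g$ if $g<\binom{d-1}{2}$.
\end{enumerate}
On the other hand, for all $d\geq 3$ and $g\geq 3$ there is a prime $d$-sphere with $g_2=g$ and $d+3g-3$ vertices that does not arise from any complex by subdividing a thin edge.
\end{Theorem}

A complex with $d+2+c$ vertices has $g_2\leq\binom{c+1}{2}$. Theorem \ref{Main} is a converse: up to thin subdivisions, classifying prime complexes with bounded $g_2$ is the same problem as classifying those with bounded $f_0-d$. For $g=1$ and $d\geq 4$, it reduces Proposition \ref{NN} to the case of $d+3$ vertices. Our second theorem concerns the second question.

\begin{Theorem}\label{Sphere}
Let $d\geq 3$, and let $\D$ be a connected homology $d$-manifold over $\Z$ that is not homotopy equivalent to $\mathbb{S}^d$. Then
$$g_2(\D)\geq \frac{(d+2)(d+4)}{8}.$$
Equality holds if and only if $d\in\{4,8,16\}$ and $\D$ is obtained by facet subdivisions from a homology manifold with $3d/2+3$ vertices.
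\end{Theorem}

By the Poincar\'e conjecture, a triangulated manifold below this bound is homeomorphic to $\mathbb{S}^d$. Equality occurs in all three dimensions, for the triangulations with $9$, $15$ and $27$ vertices in \cite{KB,BK92,Gaifullin}. The quadratic order is correct in every dimension, since K\"uhnel's sphere bundles over the circle \cite{Kuehnel} have $g_2=\binom{d+2}{2}$. For combinatorial manifolds, Theorem \ref{Sphere} implies the bound $f_0\geq 3d/2+3$ of Brehm and K\"uhnel \cite{BK87} in its topological form. Together, the two theorems extend the main conclusions of \cite{BS} to all values of $g_2$.

\begin{Corollary}\label{Cor}
Let $d\geq 3$, and let $\D$ be a connected homology $d$-manifold over $\Z$ with $g_2(\D)=g$. There are prime homology $d$-manifolds $\Gamma_1,\dots,\Gamma_t$ with $\sum_i g_2(\Gamma_i)\leq g$ and $f_0(\Gamma_i)\leq d+425g_2(\Gamma_i)$ such that $\D$ is built from thin subdivisions of the $\Gamma_i$ and from boundaries of simplices by connected sums and at most $g/\binom{d+2}{2}$ handle additions. If $d\geq 6$ and $g<(d+2)(d+4)/8$, then no handle is added, $\D$ and all the $\Gamma_i$ are homotopy spheres, and $f_0(\Gamma_i)\leq d+3g_2(\Gamma_i)$.
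\end{Corollary}

The proof of Theorem \ref{Main} rests on the rigidity methods of Kalai \cite{Kalai} and Fogelsanger \cite{Fogelsanger}. Relations between stresses and independent sets of vertices appear in \cite{CN}, and Novik and Zheng \cite{NZ} recently proved lower bounds on $g_2$, linear in $f_0$, for several classes of complexes without large missing faces. Here the missing faces of dimension less than $d$ are unrestricted. We handle them by filling the fundamental cycle of $\D$, as far as possible, inside the clique complex of its graph.

The proof of Theorem \ref{Sphere} uses the socle theorem of Novik and Swartz \cite{NS09}, and its middle-dimensional step follows their proof of K\"uhnel's conjecture \cite{NSKlee}. Bounds of this kind can also be drawn from the Lefschetz theorems in arbitrary characteristic of \cite{Adiprasito,APP}, which we do not use.

The article has four sections. Section 2 collects definitions and tools. Section 3 proves Theorem \ref{Main}, and Section 4 proves Theorem \ref{Sphere} and Corollary \ref{Cor}.

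\section{Preliminaries}

\subsection{Normal pseudomanifolds}

All complexes are finite, and we identify a simplex with its vertex set. We write $V(\D)$ and $G(\D)$ for the vertex set and the graph of $\D$, and $\D[U]$ for the subcomplex induced on $U$. Links, stars and joins are denoted by $\lk$, $\st$ and $\star$. A {\em missing facet} of a $d$-dimensional complex $\D$ is a $d$-simplex $\s\notin\D$ with $\p\s\subseteq\D$. For a graph $G$, the set of neighbors of $v$ is $N(v)$, and $X(G)$ is the {\em clique complex}, whose faces are the cliques of $G$.

A pure $d$-dimensional complex is a {\em normal $d$-pseudomanifold} if each $(d-1)$-face lies in exactly two facets and the link of each face of dimension at most $d-2$, including the empty face, is connected. These links are again normal pseudomanifolds. A {\em homology $d$-manifold} over $\Z$, or over a field, is a complex in which the link of each nonempty face $\s$ has the homology of $\mathbb{S}^{d-|\s|}$. A connected homology manifold is a normal pseudomanifold.

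In Sections 2.1, 2.2, 2.4 and 3, chains and homology have coefficients in $\Z/2$. The sum $[\D]$ of all facets of a normal $d$-pseudomanifold $\D$ is the only nonzero $d$-cycle in $\D$. In particular, no proper subcomplex of $\D$ is a normal $d$-pseudomanifold. A nonzero $d$-cycle has at least $d+2$ vertices, and it has exactly $d+2$ only if it is the boundary of a simplex.

\begin{Lemma}\label{separation}
Let $\D$ be a normal $d$-pseudomanifold with $d\geq 1$, and let $C$ be a nonempty set of vertices. Let $S$ be the set of vertices outside $C$ that have a neighbor in $C$.
\begin{enumerate}[$(i)$]
\item If some facet is disjoint from $C$, then $|S|\geq d+1$.
\item If $|S|=d+1$ and $C\cup S\neq V(\D)$, then $S$ is a missing facet.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $c$ be the sum of the facets meeting $C$. In both cases $c\neq 0$ and $c\neq[\D]$, so $\p c\neq 0$. Each face in $\p c$ lies in one facet that meets $C$ and in one that does not, so it is contained in $S$. This proves $(i)$. In case $(ii)$ we get $\p c=\p S$. If $S$ were a facet, then $c+S$ would be a nonzero $d$-cycle of $\D$ that misses a vertex, which is impossible.
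\end{proof}

\subsection{Rigidity of graphs}

Place the vertices of a graph $G$ at generic points $\phi(v)\in\R^D$. A {\em stress} is a real weighting $\omega$ of the edges with $\sum_{u\in N(v)}\omega(uv)(\phi(u)-\phi(v))=0$ for every $v$. Let $\nu_D(G)$ be the dimension of the space of stresses, and put $\rk_D(G)=|E(G)|-\nu_D(G)$. A stress of a subgraph is a stress of $G$, and adding an edge raises $\rk_D$ by at most one. If $G$ has $n\geq D$ vertices, then $\rk_D(G)\leq Dn-\binom{D+1}{2}$, and $G$ is called {\em $D$-rigid} when equality holds. A nonzero cycle is {\em minimal} if no proper nonempty subset of its simplices is a cycle.

\begin{Proposition}[\cite{Fogelsanger}]\label{Fog}
For $d\geq 2$, the graph of a minimal $d$-cycle is $(d+1)$-rigid. In particular, $\nu_{d+1}(G(\D))=g_2(\D)$ for every normal $d$-pseudomanifold $\D$.
\end{Proposition}

\begin{Proposition}[Cone Lemma, \cite{Whiteley}]\label{cone}
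If $G'$ is the cone over a graph $G$, then $\nu_{D+1}(G')=\nu_D(G)$.
\end{Proposition}

By Proposition \ref{Fog}, every set $U$ of vertices of a normal $d$-pseudomanifold $\D$ satisfies
\begin{equation}\label{sparse}
e(U)\leq (d+1)|U|+g_2(\D),
\end{equation}
where $e(U)$ is the number of edges with both ends in $U$.

\subsection{Face rings}

This subsection is needed only in Section 4. Let $\F$ be an infinite field, and let $\D$ be a connected homology $d$-manifold over $\F$ with $d\geq 3$. Denote its $h$-numbers by $h_j$ and its reduced Betti numbers by $\beta_j$. Let $\Theta=(\theta_1,\dots,\theta_{d+1})$ and $\omega$ be generic linear forms in the face ring $\F[\D]$, and put
$$A=\F[\D]/(\Theta),\qquad R=A/(\omega),\qquad a_j=\dim A_j,\qquad r_j=\dim R_j.$$
The socle $\Soc A$ consists of the elements killed by all linear forms. It lies in the kernel of multiplication by $\omega$, so
\begin{equation}\label{rj}
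r_{j+1}\geq a_{j+1}-a_j+\dim(\Soc A)_j.
\end{equation}

\begin{Proposition}\label{algebra}
Suppose that $\beta_j=0$ for all $j<i$, where $1\leq i\leq d-1$. Then the following hold.
\begin{enumerate}[$(i)$]
\item {\rm \cite{Schenzel}} $a_j=h_j$ for $j\leq i+1$, and $a_{i+2}=h_{i+2}+\binom{d+1}{i+2}\beta_i$.
\item {\rm \cite{NS09}} $\dim(\Soc A)_{i+1}\geq\binom{d+1}{i+1}\beta_i$.
\item {\rm \cite{Klee}} $h_{d+1-j}-h_j=(-1)^j\binom{d+1}{j}(\chi(\D)-\chi(\mathbb{S}^d))$ for all $j$.
\item {\rm \cite[Theorem 1.6]{Swartz14}} $r_2=g_2(\D)$.
\end{enumerate}
\end{Proposition}

We also use Macaulay's inequality $r_{j+1}\leq r_j^{\langle j\rangle}$ and Gotzmann's persistence theorem \cite[Chapter 4]{BH}. The pseudo-power $a^{\langle j\rangle}$ is strictly increasing in $a$. Hence, if $r_2\leq\binom{m+1}{2}$, then
\begin{equation}\label{Mac}
r_j\leq\binom{m+j-1}{j}\qquad(j\geq 2),
\end{equation}
and equality for some $j$ forces equality in all degrees from $2$ to $j$.

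\begin{Proposition}[\cite{MN}]\label{pi1}
A normal $d$-pseudomanifold with $d\geq 3$ and $g_2<\binom{d+2}{2}$ is simply connected.
\end{Proposition}

\begin{Proposition}[\cite{CJT,GHT}]\label{global}
If $\D$ is prime and $\F=\R$, then $(\Soc R)_1=0$.
\end{Proposition}
\begin{proof}
We explain how this follows from the cited theorems. We may assume $f_0\geq d+3$, since otherwise $R_1=0$. By Lemma \ref{separation}, $G(\D)$ is $(d+2)$-connected. By \cite{CJT}, a $(d+2)$-connected graph of a minimal $d$-cycle, $d\geq 3$, is generically globally rigid in $\R^{d+1}$. By \cite{GHT}, it therefore has a stress matrix $\Omega$ of rank $f_0-d-2$.

Rescale the variables so that $\omega=\sum_v x_v$, and use the coefficients of $\Theta$ as the coordinates of the vertices. Then $x_ux_v\mapsto\Omega_{uv}$ defines a linear functional on $R_2$. The kernel of $\Omega$ is spanned by $\Theta$ and $\omega$, so the induced bilinear form on $R_1$ is nondegenerate.
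\end{proof}

\subsection{Structural tools}

\begin{Definition}
A vertex $w$ of a normal $d$-pseudomanifold $\D$ is {\em removable} if $\lk w=\p(xy)\star\p\mu$, where $\mu$ is a $(d-1)$-simplex and $xy\notin\D$. We call $\D$ {\em reduced} if it has no removable vertex.
\end{Definition}

The removable vertices are exactly the vertices that can be created by subdividing a thin edge.

\begin{Lemma}\label{weld}
Let $d\geq 3$, and let $\D$ be a prime normal $d$-pseudomanifold.
\begin{enumerate}[$(i)$]
\item A vertex is removable if and only if it has exactly $d+2$ neighbors and two of them are not adjacent.
\item If $w$ is removable, then $\D$ arises by subdividing a thin edge of a prime normal $d$-pseudomanifold $\D'$ with $g_2(\D')=g_2(\D)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
$(i)$ Necessity is clear. Conversely, let $N(w)=\mu\cup\{x,y\}$ with $|\mu|=d$ and $xy\notin\D$. The links of $wx$ and $wy$ are normal $(d-2)$-pseudomanifolds with vertices in $\mu$, so both equal $\p\mu$. Hence $\lk w$ contains the sphere $\p(xy)\star\p\mu$, and therefore equals it.

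$(ii)$ Replace $\st w$ by $xy\star\p\mu$ to obtain $\D'$. Then $\D$ is the subdivision of $\D'$ at the thin edge $xy$. It has one more vertex and $d+1$ more edges, so $g_2$ is unchanged. A missing facet of $\D'$ that does not contain $xy$ would be a missing facet of $\D$. Suppose $xy\cup\rho$ is a missing facet of $\D'$, where $|\rho|=d-1\geq 2$. All proper faces of $\rho$ lie in $\p\mu$, so $\rho\subsetneq\mu$. Then $xy\cup\rho\in\D'$, a contradiction.
\end{proof}

An edge $vw$ of a complex satisfies the {\em link condition} if $\lk v\cap\lk w=\lk vw$.

\begin{Proposition}[see \cite{ALS}]\label{linkcond}
Contracting an edge that satisfies the link condition is a homotopy equivalence.
\end{Proposition}

The next fact is well known.

\begin{Lemma}\label{flag}
If $\tilde H_j(X(G))\neq 0$ with $j\geq 0$, then $G$ has at least $2j+2$ vertices.
\end{Lemma}
\begin{proof}
The case $j=0$ is clear. For $j\geq 1$, pass to a minimal induced subgraph with this property, and choose a vertex $v$. By minimality, the link of $v$ has nonzero $\tilde H_{j-1}$, so $v$ has at least $2j$ neighbors by induction. The complex is not a cone, so $v$ also has a non-neighbor.
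\end{proof}

\section{Proof of the structure theorem}

By Lemma \ref{weld}, it suffices to bound the number of vertices of a reduced prime complex $\D$. We do this in two steps. Lemmas \ref{degrees}--\ref{heavy} show that the $d$-dimensional homology of the clique complex of $G(\D)$ is carried by a set $H$ of at most $70g_2$ vertices, and that $H$ is empty when $g_2<\binom{d-1}{2}$. Thus $[\D]$ bounds a chain modulo $H$. Lemma \ref{progress} uses this chain to build $G(\D)$ from a clique by adding vertices of $H$ and certain paths, each of which contributes one to $g_2$. Lemma \ref{count} then bounds the total length of these paths.

\begin{Definition}
A graph $J$ is {\em $d$-primitive} if $H_d(X(J))$ is not spanned by the images of the groups $H_d(X(J'))$, where $J'$ ranges over the proper subgraphs of $J$.
\end{Definition}

By induction on the size of a graph $G$, the group $H_d(X(G))$ is spanned by classes coming from $d$-primitive subgraphs.

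\begin{Lemma}\label{degrees}
Let $J$ be $d$-primitive, $d\geq 2$. For every vertex $v$, the link of $v$ in $X(J)$ has nonzero $\tilde H_{d-1}$, and $v$ has at least $2d$ neighbors. The ends of every edge have at least $2d-2$ common neighbors.
\end{Lemma}
\begin{proof}
Neither $H_d(X(J-v))$ nor $H_d(X(J-e))$ surjects onto $H_d(X(J))$, for any vertex $v$ or edge $e$. The corresponding relative groups are $\tilde H_{d-1}(\lk v)$ and $\tilde H_{d-2}(\lk e)$, so both are nonzero. These links are clique complexes, and Lemma \ref{flag} applies.
\end{proof}

\begin{Lemma}\label{gain}
Let $J$ be $d$-primitive, $d\geq 2$. Let $v_1w_1,\dots,v_qw_q$ be edges of $J$ such that $v_j\notin N(v_i)\cup N(w_i)$ whenever $i<j$, and put $S=\{v_1,\dots,v_q\}$. Then
$$\nu_{d+1}(J)-\nu_{d+1}(J-S)\geq (d-2)q.$$
\end{Lemma}
\begin{proof}
The hypothesis implies that the edges $v_jw_j$ are pairwise disjoint and that no two vertices of $S$ are adjacent. Let $X=X(J)$, and let $\pi\colon X\to Y$ be the simplicial surjection that contracts each $v_j$ to $w_j$.

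Perform the contractions in the order $j=1,\dots,q$. When $v_j$ is reached, none of the earlier vertices $v_i,w_i$ belongs to $N(v_j)\cup\{v_j\}$. The subcomplex induced on this set is therefore still a clique complex, and $v_jw_j$ satisfies the link condition. By Proposition \ref{linkcond}, $\pi$ is a homotopy equivalence. The same argument shows that $\pi\colon X[\pi^{-1}U]\to Y[U]$ is a homotopy equivalence for every $U\subseteq V(Y)$.

Choose a class $c\in H_d(X)$ outside the span of the classes coming from proper subgraphs. Represent $\pi_*c$ by a sum of minimal cycles. If one of these misses a vertex of $Y$, its class is the image under $\pi_*$ of a class coming from a proper subgraph of $J$. Hence at least one of them contains every vertex of $Y$. By Proposition \ref{Fog}, $G(Y)$ is $(d+1)$-rigid. Writing $\rk$ for $\rk_{d+1}$, we get
$$\rk(J)\leq\rk(G(Y))+(d+1)q.$$

The graph $G(Y)$ arises from $J-S$ by joining each $w_j$ to those other neighbors of $v_j$ that are not yet adjacent to $w_j$. By Lemma \ref{degrees}, at most $\sum_j(\deg v_j-(2d-1))$ edges are added. Consequently,
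$$\rk(J)-\rk(J-S)\leq (d+1)q+\sum_j\deg v_j-(2d-1)q=\sum_j\deg v_j-(d-2)q.$$
Since $J$ has exactly $\sum_j\deg v_j$ more edges than $J-S$, the result follows.
\end{proof}

\begin{Lemma}\label{quadratic}
If $d\geq 2$ and $H_d(X(J))\neq 0$, then $\nu_{d+1}(J)\geq\binom{d-1}{2}$.
\end{Lemma}
\begin{proof}
There is nothing to prove for $d=2$. Let $d\geq 3$. We may assume that $J$ is $d$-primitive. Since $X(J)$ is not a cone, there are two non-adjacent vertices $u$ and $v$. The graph $J-v$ contains the cone with apex $u$ over $J[N(u)]$. By Lemma \ref{degrees}, induction and the Cone Lemma, $\nu_{d+1}(J-v)\geq\binom{d-2}{2}$. Lemma \ref{gain}, applied to a single edge at $v$, gives $\nu_{d+1}(J)\geq\binom{d-2}{2}+d-2=\binom{d-1}{2}$.
\end{proof}

From now on, $\D$ is a normal $d$-pseudomanifold with $d\geq 3$, graph $G$, vertex set $V$, and $g_2(\D)=g\geq 1$. Let $H$ be the set of vertices that belong to some $d$-primitive subgraph of $G$.

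\begin{Lemma}\label{heavy}
We have $|H|\leq 70g$. If $g<\binom{d-1}{2}$, then $H=\emptyset$.
\end{Lemma}
\begin{proof}
The second statement follows from Lemma \ref{quadratic} and Proposition \ref{Fog}. For the first, put $D=d+1\geq 4$. List the $d$-primitive subgraphs of $G$ as $J_1,\dots,J_t$. For $v\in H$, let $J(v)$ be the first one containing $v$.

\medskip
\noindent\textbf{Claim.} If $U\subseteq H$ and $|U|>6g$, then there are $v\in U$ and an edge $vw$ of $J(v)$ such that each of $v$ and $w$ has at most $8D$ neighbors in $U$, counted in $G$.

\medskip
Let $B$ be the set of vertices of $G$ with more than $8D$ neighbors in $U$. Put $u=|U|$ and $b=|B|$. If the claim fails, then by Lemma \ref{degrees} every vertex of $U\setminus B$ has at least $2D-2$ neighbors in $B$. By \eqref{sparse},
$$(2D-2)(u-b)\leq e(U\cup B)\leq D(u+b)+g.$$
Since $D\geq 4$, this gives $u\leq 5b+g/2$. Counting the neighbors in $U$ of the vertices of $B$, we also have
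$$8Db\leq e(U\cup B)+e(B)\leq D(u+2b)+2g,$$
so $b\leq u/6+g/12$. The two bounds give $u\leq 11g/2$, a contradiction. This proves the claim.

Start with $U=H$. As long as $|U|>6g$, choose an edge $vw$ as in the claim and delete $N(v)\cup N(w)$ from $U$. Each step deletes $v$, and it deletes at most $16D$ vertices in all. We obtain edges $v_1w_1,\dots,v_qw_q$ with $v_j\notin N(v_i)\cup N(w_i)$ for $i<j$, and
$$|H|\leq 6g+16Dq.$$

Let $S_i$ be the set of those $v_j$ with $J(v_j)=J_i$, and let $G_i=J_1\cup\dots\cup J_i$. No vertex of $S_i$ lies in $G_{i-1}$. Hence a stress supported both on $J_i$ and on $G_{i-1}$ is a stress of $J_i-S_i$. By Lemma \ref{gain},
$$\nu_D(G_i)-\nu_D(G_{i-1})\geq\nu_D(J_i)-\nu_D(J_i-S_i)\geq(D-3)|S_i|.$$
Summing over $i$ gives $(D-3)q\leq g$. Therefore $Dq\leq 4g$, and $|H|\leq 70g$.
\end{proof}

The cycle $[\D]$ lies in $X(G)$, where it is homologous to a sum of cycles carried by $d$-primitive subgraphs. We may therefore write
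\begin{equation}\label{filling}
[\D]=\p W+z,
\end{equation}
where $W$ is a $(d+1)$-chain of $X(G)$ and $z$ is a $d$-cycle of $X(G[H])$. Among all such expressions, fix one in which $W$ has the fewest simplices.

\begin{Definition}
Let $A$ be a proper subset of $V$, and let $\mu\subseteq A$ be a clique of $G$ with $d$ vertices.
\begin{enumerate}[$(i)$]
\item A {\em spur} of $A$ at $\mu$ is a vertex of $H\setminus A$ that is adjacent to every vertex of $\mu$. Its {\em base} is $\mu$.
\item An {\em ear} of $A$ at $\mu$, of {\em length} $\ell\geq 1$, is a walk $x_0,x_1,\dots,x_{\ell+1}$ in $G$ whose vertices lie outside $\mu$ and are adjacent to every vertex of $\mu$. We require that $x_0,x_{\ell+1}\in A$, that the {\em inner vertices} $x_1,\dots,x_\ell$ are distinct and lie outside $A$, and that $x_0\neq x_{\ell+1}$ if $\ell=1$. Its {\em base} is $\mu\cup\{x_0,x_{\ell+1}\}$.
\end{enumerate}
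\end{Definition}

\begin{Lemma}\label{progress}
Suppose that $\D$ is prime. If a proper subset $A$ of $V$ contains a simplex of $W$, then $A$ has a spur or an ear.
\end{Lemma}
\begin{proof}
Suppose that it has neither. For a chain $c$, let $c_A$ be the sum of those simplices of $c$ that are contained in $A$. Since there is no spur, every simplex of $z$ with at least $d$ vertices in $A$ is contained in $A$. It follows that $\p(z_A)=(\p z)_A=0$.

Put $W'=W+W_A$ and $Y=(\p W')_A$. We show that every simplex $K$ of $Y$ is a facet of $\D$. There is a vertex $w\notin A$ such that $K\cup\{w\}$ is a simplex of $W$. Fix $x\in K$ and put $\mu=K\setminus\{x\}$. Let $\Lambda$ be the graph whose edges are the pairs $uu'$ for which $\mu\cup\{u,u'\}$ is a simplex of $W$. A vertex $u$ has odd degree in $\Lambda$ exactly when $\mu\cup\{u\}$ occurs in $\p W=[\D]+z$.

Let $C$ be the component of $\Lambda-A$ containing $w$. The edge $wx$ joins $C$ to $A$. A second such edge of $\Lambda$ would produce an ear at $\mu$, so there is none. Hence the degrees of the vertices of $C$ have an odd sum, and $\mu\cup\{u\}$ occurs in $[\D]+z$ for some $u\in C$. This simplex has $d$ vertices in $A$ and is not contained in $A$, so it does not occur in $z$. Thus it is a facet of $\D$, and $\mu\in\D$. As $x$ was arbitrary, $\p K\subseteq\D$. Since $\D$ is prime, $K\in\D$.

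Restricting \eqref{filling} to $A$ gives
$$[\D]_A+Y=\p(W_A)+z_A.$$
The right side is a cycle. The left side is a sum of facets of $\D$ contained in $A\neq V$. Therefore both sides are zero, and $[\D]=\p W'+(z+z_A)$. Since $W_A\neq 0$, this contradicts the choice of $W$.
\end{proof}

\begin{Lemma}\label{count}
Suppose that $\D$ is prime and reduced. Then $f_0(\D)\leq d+2+3g+6|H|$. If $H=\emptyset$, then $f_0(\D)\leq d+3g$.
\end{Lemma}
\begin{proof}
If $W=0$, then $V=H$ by \eqref{filling}, and we are done. Otherwise, let $A_0$ be a simplex of $W$. It is a clique with $d+2$ vertices. By Lemma \ref{progress}, we can enlarge $A_0$ step by step to $V$, adding at each step either a spur or the inner vertices of an ear. Whenever we add an ear, we choose one of minimum length among all ears of the current set.

Suppose that we use $m\leq|H|$ spurs and $p$ ears, and let $L$ be the total length of the ears. A spur comes with its $d$ edges to $\mu$. An ear of length $\ell$ comes with $(d+1)\ell+1$ edges, namely the edges of the walk and the edges from its inner vertices to $\mu$. Call an edge of $G$ {\em extra} if it is not one of these and does not lie in $A_0$. Let $s$ be the number of extra edges. Then
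$$f_0=d+2+L+m,\qquad f_1=\binom{d+2}{2}+(d+1)L+p+dm+s,$$
and hence
\begin{equation}\label{budget}
p+s=g+m.
\end{equation}
To bound $L$, we charge each inner vertex $w$ of an ear according to the first case below that applies.

\medskip
\noindent\textbf{Case 1:} $w$ is an end of an extra edge. We charge $w$ to such an edge. Each extra edge receives at most two charges.

\medskip
\noindent\textbf{Case 2:} $w$ lies in the base of a later step. We charge $w$ to the first such step.

Let $T$ be the set of vertices charged in this way to one step, and suppose that $u,u'\in T$ are adjacent. The edge $uu'$ is not extra. If $u$ had been added at an earlier step than $u'$, then $u$ would lie in the base of the ear of $u'$, and it would have been charged no later than that step. So $u$ and $u'$ are consecutive inner vertices of one ear. Consequently, $G[T]$ contains no triangle.

If the base is a clique, it follows that $|T|\leq 2$. This includes every spur. The base of an ear is the union of the cliques $\mu\cup\{x_0\}$ and $\mu\cup\{x_{\ell+1}\}$. If $T$ has two vertices in $\mu$, it has no others. Otherwise $|T|\leq 3$.

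\medskip
\noindent\textbf{Case 3:} neither of the above holds. We charge $w$ to its own ear.

Write $w=x_i$. Its neighbors are exactly $x_{i-1}$, $x_{i+1}$ and the vertices of $\mu$. Since $\D$ is reduced, Lemma \ref{weld}$(i)$ shows that $x_{i-1}$ and $x_{i+1}$ are adjacent. Omitting $x_i$ from the walk would give a shorter ear, unless $\ell=1$, or $\ell=2$ and $x_0=x_3$. In both of these situations the base is a clique.

In the second situation, $x_1$ and $x_2$ cannot both fall under Case 3. If they did, the neighbors of $\{x_1,x_2\}$ would form the set $\mu\cup\{x_0\}$. This set has $d+1$ elements and so omits a vertex of $A_0$. By Lemma \ref{separation}$(ii)$, it would be a missing facet. Thus an ear receives at most one charge under Case 3, and if it receives one, then it receives at most two under Case 2.

\medskip
In total, each ear receives at most three charges, and each spur or extra edge at most two. By \eqref{budget},
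$$L\leq 3p+2s+2m\leq 3g+5m,$$
which proves the first bound.

Now let $H=\emptyset$, so that $m=0$. Since $g\geq 1$, we have $A_0\neq V$, and there is a first ear. Its base lies in $A_0$, so it receives at most one charge. Hence $L\leq 3(p+s)-2=3g-2$, and $f_0\leq d+3g$.
\end{proof}

\noindent{\em Proof of Theorem \ref{Main}.}
Apply Lemma \ref{weld}$(ii)$ until no removable vertex is left. This gives a reduced prime complex $\Gamma$ with $g_2(\Gamma)=g$, from which $\D$ arises by subdivisions of thin edges. By Lemmas \ref{heavy} and \ref{count}, $f_0(\Gamma)\leq d+2+423g\leq d+425g$, and $f_0(\Gamma)\leq d+3g$ when $g<\binom{d-1}{2}$.

For the last statement, let $n=3(g-1)\geq 6$. Start with the sphere $C_n\star\p\mu$, where $\mu$ is a $(d-1)$-simplex and $C_n$ has vertices $x_i$, $i\in\Z/n$. It has $g_2=1$. Fix a $(d-2)$-face $\rho$ of $\mu$. For each $i$ divisible by $3$, perform the bistellar move that replaces the $(d-1)$-face $x_i\star\rho$ by the edge $x_{i-1}x_{i+1}$. These $g-1$ moves involve disjoint sets of facets, and each adds one edge and removes none. The result is a sphere with $g_2=g$ and $d+3g-3$ vertices.

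Its graph is the join of a clique on $d$ vertices with a $2$-connected graph, so it is $(d+2)$-connected. Hence the sphere is not a connected sum, and it is prime by Proposition \ref{decomposition}. The only vertices of degree $d+2$ are the $x_i$ with $i$ divisible by $3$, and their neighbors are pairwise adjacent. So no vertex is removable. \qed

\section{Proof of the sphere theorem}

We use the notation of Section 2.3. Nontrivial homology gives $A$ a large socle, while a small value of $g_2$ limits the growth of $R$ from degree two on. The dimension $a_1$ is not bounded in terms of $g_2$. The following lemma lets us cancel it from the estimates.

\begin{Lemma}\label{socle}
Let $\D$ be a connected homology $d$-manifold over $\F$, and let $1\leq j\leq d-1$. Then $\dim(\Soc A)_j\leq a_j-a_1$.
\end{Lemma}
\begin{proof}
For a nonempty face $\t$, let $A^\t=\F[\st\t]/(\Theta)$, a quotient of $A$. Since $\lk\t$ is a homology sphere, $A^\t$ is a Poincar\'e duality algebra with socle in degree $d+1-|\t|$. The socle is spanned by the monomial of any facet of $\lk\t$ (see \cite{Stanley}). For a vertex $v$ of $\lk\t$, multiplication by $x_v$ defines a map $A^{\t\cup\{v\}}\to A^\t$. This map is nonzero on the socle, so it is injective.

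Fix a facet $\s_0$. Since the facet graph of $\D$ is connected, we can choose faces $\t_1,\t_2,\dots$, each with $d-j$ vertices, whose stars cover $\D$, such that $\t_t$ lies in a facet of
$$\D_{t-1}:=\s_0\cup\st\t_1\cup\dots\cup\st\t_{t-1}.$$
Let $N_t$ be the set of vertices of $\st\t_t$ that are not in $\D_{t-1}$. Then $\sum_t|N_t|=f_0-d-1=a_1$.

The algebras $A^{\t_t}$ have no socle in degree $j$. Hence the restriction map $\varrho\colon A_j\to\bigoplus_t A^{\t_t}_j$ kills $(\Soc A)_j$, and it suffices to prove that $\varrho$ has rank at least $a_1$. The ideal generated by the $x_v$ with $v\in N_t$ restricts to zero in $A^{\t_s}$ for $s<t$. So it is enough to show that its image in $A^{\t_t}_j$ has dimension at least $|N_t|$.

Write $\t=\t_t$ and $N=N_t$, and let $O=V(\st\t)\setminus N$. By Poincar\'e duality, the dimension in question is the codimension in $A^\t_1$ of the subspace killed by all $x_v$ with $v\in N$. Let $E$ be the preimage of this subspace in $\F[\st\t]_1$. We must show that $\dim E\leq|O|$. For this, we prove that a form $y\in E$ whose coefficients vanish on $O$ is zero.

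For $v\in N$, the injectivity above shows that $y$ agrees with a linear combination $\theta^v$ of $\Theta$ on the vertices of $\st(\t\cup\{v\})$. By genericity, a combination of $\Theta$ is determined by its coefficients at any $d+1$ vertices. Thus $\theta^v=\theta^{v'}$ whenever $v$ and $v'$ are adjacent in $\lk\t$, and so $\theta^v$ is constant on each component $C$ of $(\lk\t)[N]$.

The $j$-dimensional complex $\lk\t$ has a facet contained in $O$. By Lemma \ref{separation}$(i)$, the set $C$ has at least $j+1$ neighbors in $\lk\t$ outside $C$, and they lie in $O$. For $v\in C$, the form $\theta^v$ vanishes at these vertices and on $\t$, hence at $d+1$ or more vertices. Therefore $\theta^v=0$, and $y=0$.
\end{proof}

\noindent{\em Proof of Theorem \ref{Sphere}.}
Suppose that $g_2(\D)\leq(d+2)(d+4)/8$, and put $k=\lfloor d/2\rfloor$. By Proposition \ref{pi1}, $\D$ is simply connected. In particular, it satisfies Poincar\'e duality. Since it is not a homotopy sphere, it is not an integral homology sphere. Let $i$ be the smallest index with $\tilde H_i(\D;\Z)\neq 0$, and choose an infinite field over which $\beta_i\neq 0$. Then $\beta_j=0$ for $j<i$, and duality gives $2\leq i\leq k$.

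\medskip
\noindent\textbf{Case 1:} $i<k$. Put $m=d-k+1$. Then $r_2=g_2(\D)\leq\binom{m+1}{2}$ and $m+i+1\leq d+1$. By Proposition \ref{algebra}$(ii)$, Lemma \ref{socle}, \eqref{rj} and \eqref{Mac},
$$\binom{d+1}{i+1}\leq a_{i+1}-a_1\leq\sum_{j=2}^{i+1}r_j<\sum_{j=0}^{i+1}\binom{m+j-1}{j}=\binom{m+i+1}{i+1}\leq\binom{d+1}{i+1},$$
a contradiction.

\medskip
\noindent\textbf{Case 2:} $i=k$ and $d=2k+1$. Here $\chi(\D)=0$, so $h_{k+2}=h_k$. By \eqref{rj} and Proposition \ref{algebra},
$$r_{k+1}+r_{k+2}\geq a_{k+2}-a_k+\dim(\Soc A)_{k+1}\geq\binom{2k+2}{k+2}+\binom{2k+2}{k+1}.$$
Since $k\geq 2$, we have $r_2\leq(2k+3)(2k+5)/8\leq\binom{k+2}{2}+\binom{k}{1}$. Macaulay's inequality gives $r_j\leq\binom{k+j}{j}+\binom{k+j-2}{j-1}$ for $j\geq 2$. Hence
$$r_{k+1}+r_{k+2}\leq\binom{2k+1}{k+1}+\binom{2k-1}{k}+\binom{2k+2}{k+2}+\binom{2k}{k+1}.$$
Comparing the two bounds yields $\binom{2k+1}{k}\leq\binom{2k-1}{k}+\binom{2k}{k+1}$. This is false, because $\binom{2k+1}{k}=\binom{2k}{k}+\binom{2k}{k+1}$.

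\medskip
\noindent\textbf{Case 3:} $i=k$ and $d=2k$. Now $r_2\leq\binom{k+2}{2}$ and $\chi(\D)-2=(-1)^k\beta_k$. By Proposition \ref{algebra}, \eqref{rj} and \eqref{Mac},
$$\binom{2k+1}{k}\beta_k=h_{k+1}-h_k\leq r_{k+1}\leq\binom{2k+1}{k+1}.$$
Thus $\beta_k=1$, and $r_j=\binom{k+j}{j}$ for $2\leq j\leq k+1$. In particular, $g_2(\D)=\binom{k+2}{2}=(d+2)(d+4)/8$. This proves the inequality of the theorem.

\medskip
It remains to describe the case of equality, which can occur only in Case 3. There $\D$ is $(k-1)$-connected, and duality gives $H_k(\D;\Z)\cong\Z$. So $\D$ is homotopy equivalent to a $k$-sphere with a $2k$-cell attached by a map of Hopf invariant $\pm1$. By Adams' theorem \cite{Adams}, $k\in\{2,4,8\}$. Moreover, we may take $\F=\R$ in Case 3.

Suppose first that $\D$ is prime. Write $R=P/\mathfrak a$, where $P$ is the polynomial ring on $R_1$. Since $r_3=r_2^{\langle2\rangle}$, Gotzmann's theorem shows that $P/(\mathfrak a_2)$ has dimension $\binom{k+j}{j}$ in every degree $j\geq 2$. After extending scalars to $\mathbb C$, the ideal $(\mathfrak a_2)$ therefore defines a projective scheme of dimension $k$ and degree one. Such a scheme contains a $k$-dimensional linear subspace. Let $\mathfrak l$ be the ideal of this subspace. Then $\mathfrak a_2\subseteq\mathfrak l_2$, and both have codimension $\binom{k+2}{2}$, so they are equal. Hence $\mathfrak l_1$ lies in the socle of $R$. By Proposition \ref{global}, $\mathfrak l_1=0$. Thus $r_1=k+1$, and $f_0(\D)=d+2+r_1=3d/2+3$.

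In general, $\D$ is simply connected, so by Proposition \ref{decomposition} it is a connected sum of prime homology manifolds. Some summand is not a homotopy sphere, and by the inequality it accounts for all of $g_2(\D)$. This summand has $3d/2+3$ vertices. The other summands are prime with $g_2=0$, so they are boundaries of simplices. A connected sum with the boundary of a simplex is a facet subdivision.

Conversely, a complex with $3d/2+3$ vertices has $g_2\leq(d+2)(d+4)/8$, and facet subdivisions preserve $g_2$. \qed

\medskip
\noindent{\em Proof of Corollary \ref{Cor}.}
Apply Proposition \ref{decomposition} repeatedly. The process stops, because undoing a handle lowers $g_2$, while splitting a connected sum lowers $f_0$ without raising $g_2$. The prime pieces with $g_2=0$ are boundaries of simplices, and Theorem \ref{Main}$(i)$ applies to the others. For $d\geq 6$ we have $(d+2)(d+4)/8\leq\binom{d-1}{2}<\binom{d+2}{2}$. The last statement therefore follows from Theorem \ref{Main}$(ii)$ and Theorem \ref{Sphere}. \qed

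\begin{Remark}
The constant $425$ comes from Lemma \ref{heavy}, and we have not tried to optimize it. We do not know whether the bound $f_0(\Gamma)\leq d+3g_2$ holds without the hypothesis $g_2<\binom{d-1}{2}$. For $d\geq 6$ other than $8$ and $16$, our results place the smallest $g_2$ of a non-spherical $d$-manifold above $(d+2)(d+4)/8$ and at most $\binom{d+2}{2}$, but they do not determine it.
\end{Remark}

\end{document}
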